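\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FK}{\mathfrak{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Multiplicative ergodicity of a kicked random dynamical system via a compact operator}
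\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martirosyan and Nersesyan proved a multiplicative ergodic theorem, with an exponential rate, for a class of non-irreducible Markov chains in a Hilbert space. The class includes the 2D Navier--Stokes system driven by bounded random kicks. We give a short, self-contained proof of their three main theorems under the same hypotheses. The starting point is that the one-step Markov operator is compact on Lipschitz functions. It then remains to exclude certain eigenfunctions, and this is done by a Perron--Frobenius argument, a maximum principle, and a connectedness argument.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Let $H$ be a real separable Hilbert space. We are concerned with the Markov chain
\begin{equation}\label{E:0.1}
u_k=S(u_{k-1})+\eta_k,\qquad k\ge1,
\end{equation}
in which $S:H\to H$ is a dissipative and smoothing map and the kicks $\eta_k$ are bounded, non-degenerate i.i.d.\ random variables. Precise hypotheses are listed in Section~\ref{S:1}. Such chains arise when a kick-forced parabolic PDE is observed at integer times; see \cite[Section~5.5]{MN} for examples. They are exponentially mixing \cite{KS01,KS12}. The stationary measure lives on the compact set $\cA$ of states attainable from the origin, and a trajectory starting in $\cA$ never leaves it. In particular, the chain is not irreducible in $H$.

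\smallskip
The large deviations of \eqref{E:0.1} are governed by the \emph{Feynman--Kac semigroup}
\[
\FK_k^Vf(u)=\E_u\Bigl\{f(u_k)\exp\bigl(V(u_1)+\dots+V(u_k)\bigr)\Bigr\},
\]
where the potential $V$ is bounded and Lipschitz. \emph{Multiplicative ergodicity} means that
\begin{equation}\label{E:0.2}
\lambda_V^{-k}\,\FK_k^Vf(u)\to\lag f,\mu_V\rag\,h_V(u)\qquad\text{as }k\to\infty,
\end{equation}
for a positive number $\lambda_V$, a positive function $h_V$, and a probability measure~$\mu_V$. Jak\v si\'c, Nersesyan, Pillet, and Shirikyan \cite{JNPS} obtained \eqref{E:0.2} for $u\in\cA$. Martirosyan and Nersesyan \cite{MN} proved that the rate is exponential. They also extended the result to all $u\in H$ in two cases: when $V$ has small oscillation, and when $S$ is a subcontraction for some weaker metric.

\smallskip
The proof in \cite{MN} takes exponential mixing and the convergence theorem of \cite{JNPS} as inputs. A coupling of trajectories gives a Lipschitz estimate for $\FK_k^V$ that is uniform in $k$. Growth and concentration bounds outside $\cA$ come from hitting times or from a bootstrap over attainable sets. The rate is then obtained from a Kantorovich contraction for an auxiliary Markov semigroup. The present paper proves the same three theorems without these ingredients.

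\smallskip
Here is the argument. Let $P=\FK_1^0$ be the Markov operator. A direct computation shows that, on a compact absorbing set and for \emph{every} $\eps>0$,
\begin{equation}\label{E:0.3}
\Lip(Pf)\le\eps\Lip(f)+C_\eps\sup|f|.
\end{equation}
By the Arzel\`a--Ascoli theorem, $P$ is therefore compact on Lipschitz functions. So is $\FK_1^V:f\mapsto P(e^Vf)$, with no further estimate. Exponential convergence is now a question about eigenfunctions, and on $\cA$ it is settled by the case of equality in the triangle inequality. The behaviour outside $\cA$ is controlled by one number that does not depend on $V$: the spectral radius $\theta$ of $P$ on the functions vanishing on $\cA$. We show that multiplicative ergodicity holds on $H$ whenever
\[
\theta\,e^{\Osc(V)}<1.
\]
The maximum principle gives $\theta<1$, and the subcontraction property gives $\theta=0$. These are the two cases treated in \cite{MN}.

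\smallskip
Several of the tools have earlier sources. Inequality \eqref{E:0.3} is an analytic form of the one-step coupling estimate of Kuksin and Shirikyan \cite{KS01,KS12}, and it is essentially the case $k=1$, $V=0$ of \cite[Proposition~4.1]{MN}. Our point is that this case suffices. The spectral use of such inequalities goes back to Doeblin and Fortet~\cite{DF} and Ionescu Tulcea and Marinescu \cite{ITM}; see also Hennion \cite{H}. Section~\ref{S:2} is a Perron--Frobenius argument in the tradition of \cite{KR,W}, with the eigenmeasure constructed as in \cite{JNPS}. The proof that $\theta=0$ borrows the idea, from Lemmas~3.5 and~3.6 of \cite{MN}, of absorbing a Lipschitz term on a slightly larger invariant set. We apply it to a single eigenfunction.

\smallskip
Spectral proofs of multiplicative ergodicity are known for chains satisfying minorisation conditions \cite{KM,FRS}; in particular, Ferr\'e, Rousset, and Stoltz \cite{FRS} use the vanishing of the essential spectral radius in a weighted supremum norm. A coupling criterion for convergence in the Wasserstein distance is given in \cite{CSV}. Chen and Xiang \cite{CX} study Feynman--Kac semigroups on the support of the stationary measure for degenerate noise, a setting in which the squeezing rate is fixed and our compactness argument does not apply. For initial points outside $\cA$, we know of no proof of the results below other than that of \cite{MN}.

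\smallskip
Section~\ref{S:1} contains the hypotheses and the three theorems. A convergence criterion is proved in Section~\ref{S:2} and applied in Section~\ref{S:3}. Inequality \eqref{E:0.3} and the compactness of $P$ are established in Section~\ref{S:4}.

\subsection*{Notation}

Let $Y\subset H$. For a function $f$ on $Y$, we write $\|f\|_Y=\sup_Y|f|$, denote by $\Lip_Y(f)$ its Lipschitz constant, and set $\|f\|_L=\|f\|_Y+\Lip_Y(f)$.

\smallskip\noindent
$L_b(Y)$ and $\cL(Y)$ are the Banach spaces of real and of complex functions on $Y$ with $\|f\|_L<\infty$, and $C(Y)$ is the space of continuous functions.

\smallskip\noindent
$\cP(Y)$ is the set of Borel probability measures on $Y$, and $\lag f,\mu\rag=\int f\dd\mu$.

\smallskip\noindent
$\Osc(V)=\sup V-\inf V$, and $B_R=\{u\in H:\|u\|\le R\}$.

\section{Main results}\label{S:1}

Let $\cK$ be the support of the law of $\eta_1$. For $B\subset H$, put $\cA(0,B)=B$ and $\cA(k,B)=S(\cA(k-1,B))+\cK$. Let $\cA(B)$ be the closure of $\bigcup_{k\ge1}\cA(k,B)$, and let $\cA=\cA(\{0\})$. We work under the hypotheses of \cite{MN}.

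\medskip\noindent
\textbf{(A)} \textsl{The map $S$ is Lipschitz on every ball.\footnote{This is the meaning of ``locally Lipschitz'' in \cite{MN}; see the beginning of Section~3 there.} Given $R>r>0$, one can find $a\in(0,1)$ and $n_0\ge1$ such that the iterates of $S$ satisfy $\|S^n(u)\|\le\max\{a\|u\|,r\}$ for $u\in B_R$ and $n\ge n_0$.}

\medskip\noindent
\textbf{(B)} \textsl{For some $\rho>0$ and every $R\ge0$, there is an integer $k_0(R)$ such that $\cA(k,B_R)\subset B_\rho$ whenever $k\ge k_0(R)$.}

\medskip\noindent
\textbf{(C)} \textsl{For some orthonormal basis $\{e_j\}$, the orthogonal projections $\Pi_N$ onto $H_N=\operatorname{span}\{e_1,\dots,e_N\}$ satisfy
\[
\|(I-\Pi_N)(S(u)-S(v))\|\le\gamma_N(R)\|u-v\|,\qquad u,v\in B_R,
\]
where $\gamma_N(R)\to0$ as $N\to\infty$ for each $R>0$.}

\medskip\noindent
\textbf{(D)} \textsl{In the same basis, $\eta_k=\sum_jb_j\xi_{jk}e_j$ with $b_j>0$ and $\sum_jb_j^2<\infty$. The real random variables $\xi_{jk}$ are independent, and $\xi_{jk}$ has a density $p_j\in C^1(\mathbb R)$ with $p_j(0)>0$ and $\supp p_j\subset[-1,1]$.}

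\medskip
The following statements are Theorems 1.1--1.3 of \cite{MN}. We denote by $\FK_1^{V*}$ the dual of $\FK_1^V$, acting on measures.

\begin{theorem}\label{T:1.1}
Assume {\rm(A)--(D)}, and let $V\in L_b(\cA)$.
\begin{description}
\item[Existence.] One can find $\lambda_V>0$, a measure $\mu_V\in\cP(\cA)$ with $\supp\mu_V=\cA$, and a positive function $h_V\in L_b(\cA)$ satisfying
\begin{equation}\label{E:1.1}
\FK_1^Vh_V=\lambda_Vh_V,\qquad\FK_1^{V*}\mu_V=\lambda_V\mu_V.
\end{equation}
\item[Exponential convergence.] For some $\gamma_V,C_V>0$, all $u\in\cA$, and all $f\in L_b(\cA)$,
\begin{equation}\label{E:1.2}
\bigl|\lambda_V^{-k}\FK_k^Vf(u)-\lag f,\mu_V\rag h_V(u)\bigr|\le C_Ve^{-\gamma_Vk}\|f\|_L,\qquad k\ge1.
\end{equation}
\end{description}
\end{theorem}

\begin{theorem}\label{T:1.2}
Assume {\rm(A)--(D)}. For some $\delta>0$, every $V\in L_b(H)$ with $\Osc(V)\le\delta$ has the following two properties.
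\begin{description}
\item[Existence.] Relations \eqref{E:1.1} hold on $H$ with a number $\lambda_V>0$, a measure $\mu_V\in\cP(H)$ such that $\supp\mu_V=\cA$, and a positive function $h_V\in C(H)$.
\item[Exponential convergence.] Inequality \eqref{E:1.2} holds for all $R>0$, $u\in B_R$, and $f\in L_b(H)$, with $C_V=C_V(R)$ and with $\gamma_V>0$ independent of $R$.
\end{description}
\end{theorem}

The last theorem requires one more hypothesis.

\medskip\noindent
\textbf{(E)} \textsl{The space $H$ carries a translation invariant metric $d'$, with a topology weaker than the norm topology, such that $d'(S(u),S(v))\le d'(u,v)$ for $u,v\in\cA(B_{\rho+1})$.}

\begin{theorem}\label{T:1.3}
Assume {\rm(A)--(E)}. Then both conclusions of Theorem~\ref{T:1.2} hold for every $V\in L_b(H)$.
\end{theorem}

Apart from the Arzel\`a--Ascoli theorem, the proofs use two textbook facts; see Theorems~5.28, 4.25, and~10.13 in \cite{R}.

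\begin{description}
\item[Schauder--Tychonoff.] A continuous map of a non-empty compact convex subset of a locally convex space into itself has a fixed point.
\item[Riesz--Schauder.] If $A$ is a compact operator in a complex Banach space, then its spectral radius $\lim_k\|A^k\|^{1/k}$ is either zero or the modulus of an eigenvalue of $A$.
\end{description}
Conditions (A)--(D) are assumed from now on.

\section{Exponential convergence for compact Feynman--Kac operators}\label{S:2}

Call a set $Y\subset H$ \emph{invariant} if $S(Y)+\cK\subset Y$. Unions and closures of invariant sets are invariant.

\begin{lemma}\label{L:2.1}
We have $S(0)=0\in\cK$, and every non-empty closed invariant set contains $\cA$. For each $R\ge0$, the set $\cA(B_R)$ is compact and invariant.
\end{lemma}

\begin{proof}
By (D), the set $\cK=\{\sum_jb_jx_je_j:x_j\in\supp p_j\}$ is compact and contains~$0$. Iterating (A), we get $\|S^n(u)\|\le\max\{a^j\|u\|,r\}$ for $u\in B_R$ and $n\ge jn_0$. As $r$ is arbitrarily small, $S^n(u)\to0$ for every $u$, and $S(0)=0$ by continuity. A closed invariant set containing $u$ thus contains all $S^n(u)$, hence $0$, and hence $\cA$.

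By (A) and (B), the set $W=\bigcup_{k\ge0}\cA(k,B_R)$ lies in some ball $B_{R'}$. By (C), its image $S(W)$ lies within distance $\gamma_N(R')R'$ of the bounded finite-dimensional set $\Pi_NS(W)$, so it is totally bounded. Finally, $\cA(B_R)$ is the closure of the invariant set $S(W)+\cK$.
\end{proof}

Fix a non-empty compact invariant set $Y$ and a potential $V\in L_b(Y)$. For $f\in C(Y)$, write
\[
Pf(u)=\E f(S(u)+\eta_1),\qquad Tf=P(e^Vf),
\]
so that $\FK_k^V=T^k$ on $Y$. Both operators preserve $C(Y)$. Since $\cK$ is the support of the law of $\eta_1$, for a continuous $g\ge0$ we have
\begin{equation}\label{E:2.1}
Tg(u)=0\iff Pg(u)=0\iff g=0\text{ on }S(u)+\cK.
\end{equation}

\begin{theorem}\label{T:2.2}
Suppose that the following two properties hold.
\begin{description}
\item[(i) Compactness.] $P$ is a compact operator in $\cL(Y)$.
\item[(ii) Decay outside $\cA$.] If $g\in\cL(Y)$ vanishes on $\cA$, then $e^{k\Osc(V)}\|P^kg\|_Y\to0$.
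\end{description}
Then there are $\lambda,\gamma,C>0$, a measure $\mu\in\cP(Y)$ with $\supp\mu=\cA$, and a positive function $h\in L_b(Y)$ such that $Th=\lambda h$, $T^*\mu=\lambda\mu$, and
\begin{equation}\label{E:2.2}
\bigl\|\lambda^{-k}T^kf-\lag f,\mu\rag h\bigr\|_L\le Ce^{-\gamma k}\|f\|_L,\qquad f\in\cL(Y),\quad k\ge0.
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 1: The eigenmeasure.} The map $\nu\mapsto T^*\nu/\lag T\one,\nu\rag$ sends the weakly compact convex set $\cP(\cA)$ continuously into itself. A fixed point $\mu$ satisfies
\[
T^*\mu=\lambda\mu,\qquad\lambda=\lag T\one,\mu\rag\ge e^{\inf V}.
\]
Let $u\in\supp\mu$ and $v\in S(u)+\cK$. If $g\ge0$ is continuous and $g(v)>0$, then $Tg(u)>0$ by \eqref{E:2.1}, so $\lambda\lag g,\mu\rag=\lag Tg,\mu\rag>0$. Thus $v\in\supp\mu$. The support of $\mu$ is therefore invariant, and it equals $\cA$ by Lemma~\ref{L:2.1}.

\smallskip
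\textit{Step 2: Absence of large eigenvalues.} The operator $T$ preserves the closed subspace
\[
\cL_0=\{f\in\cL(Y):\lag f,\mu\rag=0\}.
\]
Let $f\in\cL_0$ satisfy $Tf=zf$ with $|z|\ge\lambda$. We claim that $f=0$. For all $k\ge1$,
\begin{equation}\label{E:2.3}
\lambda^k|f|\le|T^kf|\le T^k|f|\qquad\text{on }Y.
\end{equation}
The outer terms are continuous and have the same $\mu$-integral. Hence they coincide on $\supp\mu=\cA$, and in particular $|T^kf(0)|=T^k|f|(0)$.

Now $T^kf(0)$ is the integral of $f$ against a positive measure with support $\cA(k,\{0\})$. Equality in the triangle inequality forces the values of $f$ on this set to lie on one half-line issuing from the origin. In other words, $f(u)\overline{f(v)}\ge0$ for $u,v\in\cA(k,\{0\})$. These sets increase with $k$, because $S(0)=0\in\cK$, and their union is dense in $\cA$. So $f(u)\overline{f(v)}\ge0$ for all $u,v\in\cA$, whence
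\[
\lag|f|,\mu\rag^2=\iint f(u)\overline{f(v)}\,\mu(\mathrm du)\,\mu(\mathrm dv)=|\lag f,\mu\rag|^2=0.
\]
Thus $|f|$ vanishes on $\cA$. Using \eqref{E:2.3}, the bound $\lambda\ge e^{\inf V}$, and (ii), we conclude that
\[
|f|\le\lambda^{-k}T^k|f|\le e^{k\Osc(V)}P^k|f|\to0.
\]

\smallskip
\textit{Step 3: Convergence.} Multiplication by $e^V$ is bounded in $\cL(Y)$, so $T$ is compact by (i). By Step~2 and the Riesz--Schauder theorem, its spectral radius on $\cL_0$ is less than $\lambda$. Hence, for some $C_0,\gamma>0$,
\begin{equation}\label{E:2.4}
\|\lambda^{-k}T^kf\|_L\le C_0e^{-\gamma k}\|f\|_L,\qquad f\in\cL_0,\quad k\ge0.
\end{equation}
Taking $f=\lambda^{-1}T\one-\one\in\cL_0$, we see that the sequence $\lambda^{-k}T^k\one$ has summable increments in $\cL(Y)$. Its limit $h$ satisfies $h\ge0$, $Th=\lambda h$, and $\lag h,\mu\rag=1$. The zero set of $h$ is closed, is invariant by \eqref{E:2.1}, and does not contain $\cA$. By Lemma~\ref{L:2.1}, it is empty. Finally, \eqref{E:2.4} applied to $f-\lag f,\mu\rag h$ gives \eqref{E:2.2}.
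\end{proof}

\section{Proof of Theorems \ref{T:1.1}--\ref{T:1.3}}\label{S:3}

Put $X=\cA(B_\rho)$. Proposition~\ref{P:4.1} below shows that property (i) holds for every non-empty closed invariant set $Y\subset X$. For $Y=\cA$, property (ii) is trivial, so Theorem~\ref{T:2.2} gives Theorem~\ref{T:1.1}.

\smallskip
For the other two theorems, we take $Y=X$. Since $\cA$ is invariant, $P$ preserves the closed subspace
\[
\cI=\{f\in\cL(X):f=0\text{ on }\cA\}.
\]
Let $\theta$ be the spectral radius of the compact operator $P|_{\cI}$, with $\theta=0$ if $\cI=\{0\}$.

\begin{proposition}\label{P:3.1}
If $V\in L_b(H)$ and $\theta\,e^{\Osc(V)}<1$, then both conclusions of Theorem~\ref{T:1.2} hold for $V$.
\end{proposition}

\begin{proof}
The assumption implies (ii), so Theorem~\ref{T:2.2} provides $\lambda,\gamma,\mu$, and $h$ on~$X$. We set $\lambda_V=\lambda$, $\gamma_V=\gamma$, $\mu_V=\mu$, and pass from $X$ to $H$ by absorption.

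Let $R>0$ and $m=k_0(R)+1$. By (B), we have $\cA(m,B_R)\subset X$. Hence, for $g\in C(X)$, the function $\FK_m^Vg$ is well defined and continuous on $B_R$, and
\begin{equation}\label{E:3.1}
\|\FK_m^Vg\|_{B_R}\le e^{m\sup V}\|g\|_X.
\end{equation}
Define $h_V=\lambda^{-m}\FK_m^Vh$ on $B_R$. Since $Th=\lambda h$ on $X$, this expression does not change when $m$ is increased. We thus obtain a positive function $h_V\in C(H)$, bounded on balls and satisfying $\FK_1^Vh_V=\lambda h_V$. For $f\in L_b(H)$ and $k\ge m$, the Markov property gives
\[
\lambda^{-k}\FK_k^Vf-\lag f,\mu\rag h_V=\lambda^{-m}\FK_m^V\bigl(\lambda^{-(k-m)}T^{k-m}f-\lag f,\mu\rag h\bigr)\qquad\text{on }B_R.
\]
Now \eqref{E:1.2} follows from \eqref{E:2.2} and \eqref{E:3.1}. The finitely many $k<m$ are covered by enlarging $C_V(R)$.
\end{proof}

\subsection{The case of small oscillation}

In view of the next lemma, Theorem~\ref{T:1.2} holds with any $\delta>0$ such that $\theta e^\delta<1$.

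\begin{lemma}\label{L:3.2}
Under Conditions {\rm(A)--(D)}, we have $\theta<1$.
\end{lemma}

\begin{proof}
By the Riesz--Schauder theorem, it is enough to show that $f=0$ whenever $f\in\cI$ and $Pf=zf$ with $|z|\ge1$. For such an $f$ we have $|f|\le P|f|$, so the function $g=\|f\|_X-|f|\ge0$ satisfies $Pg\le g$. Its zero set is non-empty and closed, and is invariant by \eqref{E:2.1}. By Lemma~\ref{L:2.1}, this set contains $\cA$. Thus $|f|$ attains its maximum on $\cA$, where it vanishes.
\end{proof}

\subsection{The case of a subcontraction}

Theorem~\ref{T:1.3} follows from Proposition~\ref{P:3.1} and the next lemma.

\begin{lemma}\label{L:3.3}
Under Conditions {\rm(A)--(E)}, we have $\theta=0$.
\end{lemma}

\begin{proof}
Let $f\in\cI$ and $Pf=zf$ with $z\ne0$. Again, we must show that $f=0$. Inequality \eqref{E:4.1} with $\eps=|z|/2$ gives a number $M>0$ such that
\begin{equation}\label{E:3.2}
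\Lip_Y(f)\le M\|f\|_Y\qquad\text{for every non-empty closed invariant }Y\subset X.
\end{equation}
Let $Z$ be the largest invariant subset of $X$ on which $f$ vanishes. It is closed and contains $\cA$. We prove that $Z=X$.

\smallskip
\textit{Step 1: $Z$ is open in $X$.} Since $X$ is compact, the identity map from $(X,\|\cdot\|)$ to $(X,d')$ is a homeomorphism with a uniformly continuous inverse. Choose $r>0$ so that $\|u-v\|\le1/(2M)$ whenever $u,v\in X$ and $d'(u,v)\le r$. The set
\[
Y=\{u\in X:d'(u,v)\le r\text{ for some }v\in Z\}
\]
is a closed neighbourhood of $Z$ in $X$. It is invariant, because $X$ and $Z$ are invariant and (E) gives
\[
d'(S(u)+\zeta,S(v)+\zeta)\le d'(u,v),\qquad u,v\in X,\quad\zeta\in\cK.
\]
Every $u\in Y$ is within distance $1/(2M)$ of a point $v\in Z$, and $f(v)=0$. Hence, by \eqref{E:3.2},
\[
\|f\|_Y\le\frac1{2M}\Lip_Y(f)\le\frac12\|f\|_Y.
\]
So $f$ vanishes on $Y$. By maximality $Y=Z$, and $Z$ is open in $X$.

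\smallskip
\textit{Step 2: Connectedness.} Let $u\in\cA(k,B_\rho)$ with $k\ge1$. Then $u$ is reached from some $u_0\in B_\rho$ by kicks $\zeta_1,\dots,\zeta_k\in\cK$. Keep these kicks and replace $u_0$ by $tu_0$, where $0\le t\le1$. The endpoint of the trajectory traces a continuous curve in $X$ from a point of $\cA\subset Z$ to $u$. As $Z$ is open and closed in $X$, it contains $u$. Such points $u$ are dense in $X$, so $Z=X$.
\end{proof}

\begin{remark}
The function $\dist(\cdot,\cA)$ belongs to $\cI$. Lemma~\ref{L:3.3} and (B) therefore show that, under (E), the mean distance $\E_u\dist(u_k,\cA)$ decays faster than any exponential, uniformly on balls.
\end{remark}

\section{Compactness of the Markov operator}\label{S:4}

It remains to prove the estimate used above. Of the preceding results, only Lemma~\ref{L:2.1} is needed here.

\begin{proposition}\label{P:4.1}
For every $\eps>0$ there is $C_\eps>0$ such that
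\begin{equation}\label{E:4.1}
\Lip_Y(Pf)\le\eps\Lip_Y(f)+C_\eps\|f\|_Y
\end{equation}
for all non-empty closed invariant sets $Y\subset X=\cA(B_\rho)$ and all $f\in\cL(Y)$. Moreover, $P$ is a compact operator in $\cL(Y)$.
\end{proposition}

\begin{proof}
\textit{Step 1: The inequality.} Choose $R$ with $X\subset B_R$ and $N$ with $\gamma_N(R)\le\eps$, and put $Q=I-\Pi_N$. By (D), the random variables $\Pi_N\eta_1$ and $Q\eta_1$ are independent, and the first has the compactly supported $C^1$ density $D(y)=\prod_{j\le N}b_j^{-1}p_j(y_j/b_j)$ on $H_N$. For $u\in Y$ and $y\in H_N$, set
\[
D_u(y)=D(y-\Pi_NS(u)),\qquad F_u(y)=\E f\bigl(y+QS(u)+Q\eta_1\bigr).
\]
If $D_u(y)>0$, the argument of $f$ lies almost surely in $S(u)+\cK\subset Y$, so $F_u(y)$ is well defined. Otherwise we put $F_u(y)=0$. Then $Pf(u)=\int_{H_N}F_uD_u\dd y$.

Let $u,v\in Y$ and $G=\min\{D_u,D_v\}$. We have
\[
Pf(u)-Pf(v)=\int(F_u-F_v)G\dd y+\int F_u(D_u-G)\dd y-\int F_v(D_v-G)\dd y.
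\]
Where $G>0$, Condition (C) gives $|F_u-F_v|\le\eps\Lip_Y(f)\|u-v\|$. Since $\int G\dd y\le1$, the first integral obeys the same bound. The moduli of the other two add up to at most
\[
\|f\|_Y\|D_u-D_v\|_{L^1}\le\|f\|_Y\|\nabla D\|_{L^1}\Lip_X(S)\,\|u-v\|.
\]
This proves \eqref{E:4.1}, with a constant independent of $Y$.

\smallskip
\textit{Step 2: Compactness.} Let $\|f_n\|_L\le1$. By the Arzel\`a--Ascoli theorem, we may assume after passing to a subsequence that $\{f_n\}$ converges uniformly on $Y$. By \eqref{E:4.1} and the bound $\|Pf\|_Y\le\|f\|_Y$,
\[
\|Pf_n-Pf_m\|_L\le2\eps+(1+C_\eps)\|f_n-f_m\|_Y.
\]
Letting $n,m\to\infty$ and then $\eps\to0$, we see that $\{Pf_n\}$ is a Cauchy sequence in~$\cL(Y)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CSV} N.~Champagnat, E.~Strickler, and D.~Villemonais, Uniform Wasserstein convergence of penalized Markov processes, arXiv:2306.16051.

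\bibitem{CX} Y.~Chen and S.~Xiang, Donsker--Varadhan large deviation principle for locally damped and randomly forced NLS equations, arXiv:2510.24119.

\bibitem{DF} W.~Doeblin and R.~Fortet, Sur des cha\^ines \`a liaisons compl\`etes, \emph{Bull. Soc. Math. France} 65 (1937), 132--148.

\bibitem{FRS} G.~Ferr\'e, M.~Rousset, and G.~Stoltz, More on the long time stability of Feynman--Kac semigroups, arXiv:1807.00390.

\bibitem{H} H.~Hennion, Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens, \emph{Proc. Amer. Math. Soc.} 118 (1993), 627--634.

\bibitem{ITM} C.~T. Ionescu Tulcea and G.~Marinescu, Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues, \emph{Ann. of Math.} 52 (1950), 140--147.

\bibitem{JNPS} V.~Jak\v si\'c, V.~Nersesyan, C.-A. Pillet, and A.~Shirikyan, Large deviations from a stationary measure for a class of dissipative PDEs with random kicks, \emph{Comm. Pure Appl. Math.} 68 (2015), 2108--2143.

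\bibitem{KM} I.~Kontoyiannis and S.~P. Meyn, Large deviations asymptotics and the spectral theory of multiplicatively regular Markov processes, \emph{Electron. J. Probab.} 10 (2005), 61--123.

\bibitem{KR} M.~G. Krein and M.~A. Rutman, Linear operators leaving invariant a cone in a Banach space, \emph{Uspekhi Mat. Nauk} 3 (1948), no.~1, 3--95.

\bibitem{KS01} S.~Kuksin and A.~Shirikyan, A coupling approach to randomly forced nonlinear PDE's.~I, \emph{Comm. Math. Phys.} 221 (2001), 351--366.

\bibitem{KS12} S.~Kuksin and A.~Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

\bibitem{MN} D.~Martirosyan and V.~Nersesyan, Multiplicative ergodic theorem for a non-irreducible random dynamical system, arXiv:1801.09440.

\bibitem{R} W.~Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{W} H.~Wielandt, Unzerlegbare, nicht negative Matrizen, \emph{Math. Z.} 52 (1950), 642--648.

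\end{thebibliography}

\end{document}
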